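\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{co}[lemma]{Corollary}

\begin{document}

\title{An elementary proof for the $\mathrm{L}_3(4)$ near octagon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bishnoi and De Bruyn showed, with the help of a computer, that the central involutions of $\mathrm{L}_3(4){:}2^2$ are the points of a near octagon of order $(2,4)$, in which a line spread and the quads form a generalized hexagon. We give a short proof of this theorem by hand. The lines are described by a cross product, and all distances follow from the fact that the six elementary transvections $I+E_{ij}$ form a closed path. We also recover the full automorphism group.
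\end{abstract}

\section{Introduction} \label{sec1}

The aim of this paper is to give a short, computer-free proof of the main theorem of Bishnoi and De Bruyn \cite{BDB2}, which constructs a near octagon from the group $\mathrm{L}_3(4)$ and determines the geometry of its quads.

A \emph{near $2d$-gon} is a partial linear space whose collinearity graph is connected of diameter $d$, and in which each line has exactly one point at minimal distance from any given point. It has \emph{order} $(s,t)$ if there are $s+1$ points on each line and $t+1$ lines through each point. The remaining terminology is collected in Section \ref{sec2}.

In \cite{BDB1}, Bishnoi and De Bruyn built a near octagon of order $(2,10)$ on the central involutions of $\mathrm{G}_2(4){:}2$, and found a near octagon of order $(2,4)$ inside it. They later obtained the smaller geometry directly, as follows \cite[Theorem 1.2]{BDB2}.

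\begin{theo} \label{main}
Let $G=\mathrm{L}_3(4){:}2^2$. For distinct commuting central involutions $x,y$ of $G$, call $[G:N_G(\langle x,y\rangle)]$ the index of the triple $\{x,y,xy\}$. Let $\Oc$ be the geometry that has the $315$ central involutions of $G$ as points and the triples of index $105$ or $420$ as lines.
\begin{itemize}
\item[$(a)$] The geometry $\Oc$ is a near octagon of order $(2,4)$.
\item[$(b)$] The triples of index $105$ form a line spread $S$ of $\Oc$, and the members of $S$ inside any quad form a line spread of that quad. With the members of $S$ as points, the quads as lines and containment as incidence, one obtains the generalized hexagon $\mathrm{H}(4,1)$ of order $(4,1)$.
\end{itemize}
\end{theo}

In \cite{BDB2}, the indices and a suborbit diagram are computed with GAP, and part $(a)$ is read off from the diagram. Part $(b)$ is deduced from the same diagram in more than thirty lemmas, which apply to a whole family of near octagons. The construction in \cite{BDB1} also starts from a computed diagram.

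We work in the opposite direction and start from the hexagon. The points of $\Oc$ are the nontrivial elations of $\PG(2,4)$, so three of them lie over each flag of the plane. In Section \ref{sec3} we show that the elations with a given center, or a given axis, form a symplectic quadrangle. As a result, paths of flags lift uniquely to $\Oc$. In Section \ref{sec4} we observe that the circuit of six flags around a triangle lifts to a closed path. This gives a formula for the distance in $\Oc$, from which both parts of the theorem follow.

Several ingredients have precedents. That every point is classical with respect to every quad (our Lemma \ref{classical}) was derived from the diagrams in \cite{BDB1,BDB2}, and the link between quads and commuting involutions appears in \cite{BDB1}. Studying a near polygon through the bijections between the lines of a spread is an idea found in De Bruyn's work on glued near hexagons \cite{DB1}. The general setting for geometries such as $\Oc$ is his notion of a polygonal triple, by means of which he characterized both near octagons \cite{DB2}. We use no results from these papers. Our contribution is the explicit description of the lines and the argument with triangles, which together replace the computation and the analysis of the diagram.

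In Section \ref{sec5} we use the same description to reprove \cite[Theorem 1.3]{BDB2}.

\begin{theo} \label{aut}
The action of $G$ by conjugation gives an isomorphism from $G$ onto $\mathrm{Aut}(\Oc)$.
\end{theo}

The other topics of \cite{BDB2}, such as the connection with Soicher's graphs, are not treated here.

\section{Preliminaries} \label{sec2}

We write $\dist$ for the distance in the collinearity graph. A \emph{line spread} is a set of lines that partitions the points. A set of points is a \emph{subspace} if it contains each line that it meets twice, and is \emph{convex} if it contains all shortest paths between its points. A \emph{quad} is a convex subspace which, with the lines inside it, is a nondegenerate generalized quadrangle. In such a quadrangle, a point off a line is collinear with exactly one point of that line, and two noncollinear points have at least two common neighbours. We need one general fact, due to Shult and Yanushka \cite[Proposition 2.5]{SY}.
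\begin{itemize}
\item[(Q)] In a near polygon with at least three points per line, two points at distance $2$ with at least two common neighbours lie in exactly one quad.
\end{itemize}
Given a nondegenerate alternating form on $\F_2^4$, the nonzero vectors and the triples $\{x,y,x+y\}$ with $x,y$ distinct, nonzero and orthogonal form the generalized quadrangle $W(2)$ of order $(2,2)$, see \cite[Chapter 3]{PT}.

\medskip
Let $\Delta$ be the incidence graph of $\PG(2,4)$. It has $42$ vertices of valency $5$, and its $105$ edges are the \emph{flags}. The generalized hexagon $\mathrm{H}(4,1)$ has the flags as points and the vertices of $\Delta$ as lines. We call two distinct flags \emph{adjacent} if they share a vertex, write $\delta$ for the resulting distance, and call a shortest path of flags a \emph{geodesic}. The following standard properties hold in every projective plane.
\begin{itemize}
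\item[(H1)] The largest value of $\delta$ is $3$. Among the flags on a given vertex of $\Delta$, exactly one is nearest to a given flag.
\item[(H2)] Flags at distance at most $2$ are joined by a unique geodesic. Flags $(p,\ell)$ and $(q,m)$ at distance $3$ are joined by exactly two, which together run through the six flags of the triangle with vertices $p$, $q$ and $\ell\cap m$.
\end{itemize}

We use column vectors in $\F_4^3$, with standard basis $e_1,e_2,e_3$ and the usual dot and cross products. The points and lines of $\PG(2,4)$ are written $\langle v\rangle$ and $f^\perp$. Let $\varphi$ be the collineation induced by the field automorphism $\lambda\mapsto\bar\lambda=\lambda^2$, and let $\rho$ be the polarity $\langle v\rangle\leftrightarrow v^\perp$. As in \cite[Section 2]{BDB2}, the group of Theorem \ref{main} is
\[ G=\mathrm{L}_3(4)\rtimes\langle\varphi,\rho\rangle\le\mathrm{Aut}(\Delta). \]
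An involution of $G$ is \emph{central} if it centralizes a Sylow $2$-subgroup.

For $v\cdot f=0$, let $t(v,f)\in\mathrm{L}_3(4)$ be the collineation with matrix $I+vf^T$. It determines the matrix $vf^T$, and
\begin{equation} \label{add}
t(v,f)\,t(v,g)=t(v,f+g),\qquad t(v,f)\,t(w,f)=t(v+w,f).
\end{equation}
Let $\cP$ be the set of all $t(v,f)$ with $v,f\neq0$. These involutions are the nontrivial elations. The elation $x=t(v,f)$ has \emph{center} $\langle v\rangle$ and \emph{axis} $f^\perp$, which form a flag $F_x$, and its fixed points are the points of its axis. For every flag $F$, the set
\[ L_F=\{x\in\cP \mid F_x=F\} \]
has three elements, so $|\cP|=315$. Conjugation by $A\in\mathrm{SL}_3(4)$, by $\varphi$ and by $\rho$ sends $t(v,f)$ to
\begin{equation} \label{conj}
t(Av,A^{-T}f),\qquad t(\bar v,\bar f)\qquad\text{and}\qquad t(f,v),
\end{equation}
respectively. In particular, the map $x\mapsto F_x$ commutes with the action of $G$. For $i\ne j$ we put $t_{ij}=t(e_i,e_j)$.

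\begin{lemma} \label{normal}
Let $x\in\cP$, and let $T$ be a triangle having $F_x$ among its six flags. Some element of $\mathrm{L}_3(4)$ takes $x$ to $t_{12}$ and $T$ to the coordinate triangle. In particular, $\cP$ is a conjugacy class of $G$.
\end{lemma}
\begin{proof}
Write $x=t(v,f)$. Let $v,b,c$ span the vertices of $T$, with $c$ on the axis of $x$. Scale $b$ so that $f\cdot b=1$, and then scale $c$ so that the matrix $A$ with columns $v,b,c$ has determinant $1$. Since $Ae_1=v$ and $A^Tf=e_2$, the matrix $A^{-1}$ has the required effect.
\end{proof}

\section{The points and lines of $\Oc$} \label{sec3}

\begin{lemma} \label{points}
The set of central involutions of $G$ is $\cP$. Two of them commute if and only if they have the same center or the same axis.
\end{lemma}
\begin{proof}
The class $\cP$ has odd size, so its elements are central. Conversely, let $z$ be a central involution. After conjugation, $z$ centralizes the $2$-group of upper unitriangular matrices. Then $z$ fixes the flags of $t_{12}$ and $t_{13}$, and hence their common vertex $\langle e_1\rangle$, so it is not a correlation. An element of the coset $\mathrm{L}_3(4)\varphi$ acts on matrices by $N\mapsto A\bar NA^{-1}$, and so cannot fix $\lambda e_1e_3^T$ for all $\lambda\in\F_4$. Thus $z\in\mathrm{L}_3(4)$. As the center of $\mathrm{SL}_3(4)$ has odd order, $z$ is represented by a matrix $I+N$ of order $2$. Then $N^2=0$, so $N$ has rank $1$ and $z\in\cP$.

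Elations with the same center or axis commute by \eqref{add}. If $x,y\in\cP$ commute, each fixes the center of the other. So both centers lie on both axes, and either the centers or the axes coincide.
\end{proof}

For a vertex $a$ of $\Delta$, let $Q_a$ be the set of elements of $\cP$ with center or axis $a$. It is the disjoint union of the five sets $L_F$ with $a\in F$. By \eqref{add}, $E_a=Q_a\cup\{1\}$ is an elementary abelian group of order $16$. We define $\beta:E_a\times E_a\to\F_4$ by
\[
\begin{array}{ll}
f\times g=\beta(x,y)\,v & \text{if } a=\langle v\rangle,\ x=t(v,f),\ y=t(v,g),\\[3pt]
v\times w=\beta(x,y)\,f & \text{if } a=f^\perp,\ x=t(v,f),\ y=t(w,f).
\end{array}
\]
In the first case, $f\times g$ is a multiple of $v$ because $f,g\in v^\perp$. Replacing $(v,f,g)$ by $(\lambda v,\lambda^{-1}f,\lambda^{-1}g)$ multiplies the scalar by $\lambda^{-3}$, which equals $1$ in $\F_4$. The second case is dual, so $\beta$ is well defined.

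The map $\beta$ is biadditive and alternating. For $x,y\in Q_a$ we have $\beta(x,y)=0$ if and only if $F_x=F_y$. (This is the only case in which $x,y$ do not determine $a$, so the notation is unambiguous.) Hence, for $x\in Q_a$, the homomorphism $\beta(x,\cdot):E_a\to\F_4$ has a kernel of order $4$ and takes every value four times.

\begin{lemma} \label{index}
For distinct $x,y\in Q_a$, the index of $\{x,y,xy\}$ is $105$ if $\beta(x,y)=0$, is $420$ if $\beta(x,y)=1$, and is $840$ otherwise.
\end{lemma}
\begin{proof}
The index of a triple is the length of its $G$-orbit. Being biadditive and alternating in characteristic $2$, $\beta$ is constant on the six ordered pairs of distinct elements of a triple. We call this constant the value of the triple. By \eqref{conj} and the identity $Bu\times Bu'=B^{-T}(u\times u')$ for $\det B=1$, values are preserved by $\mathrm{L}_3(4)$ and $\rho$, and are squared by $\varphi$.

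The triples of value $0$ are the $105$ sets $L_F$, and they form one orbit by Lemma \ref{normal}. Let $c\ne0$. Counting the choices of $a$, $x$ and $y$, we find $42\cdot15\cdot4/6=420$ triples of value $c$. They are all conjugate. Indeed, applying $\rho$ if necessary, we may assume that $x$ and $y$ have the same center. Lemma \ref{normal}, applied to a triangle having both axes as sides, takes $x$ to $t(e_1,e_2)$ and $y$ to some $t(e_1,\lambda e_3)$, and comparing values gives $\lambda=c$. The lemma follows because squaring fixes $1$ and interchanges the two elements of $\F_4\setminus\F_2$.
\end{proof}

\begin{co} \label{local}
The geometry $\Oc$ is a partial linear space of order $(2,4)$, and $S$ consists of the sets $L_F$. Every line lies in some $Q_a$, and every $Q_a$ is a subspace isomorphic to $W(2)$.
\end{co}
\begin{proof}
By Lemmas \ref{points} and \ref{index}, the lines are the triples in the sets $Q_a$ with $\beta\in\F_2$, and $S$ consists of those with $\beta=0$. The third point of a line is the product of the other two, so $\Oc$ is a partial linear space and $Q_a$ is a subspace. The condition $\beta\in\F_2$ says that the $\F_2$-valued alternating form $\beta+\beta^2$ vanishes. This form is nondegenerate on $E_a\cong\F_2^4$, since $\beta(x,\cdot)$ is onto for $x\in Q_a$. So $Q_a\cong W(2)$. Finally, a point $x$ lies in exactly two sets $Q_a$, and these meet in the line $L_{F_x}$. Hence $x$ is on $3+3-1=5$ lines.
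\end{proof}

\section{The distances and quads of $\Oc$} \label{sec4}

By Corollary \ref{local}, collinear points have equal or adjacent flags. If $F$ and $F'$ are adjacent flags, then $L_F$ and $L_{F'}$ are disjoint lines of a quadrangle $Q_a$, so each point of $L_F$ is collinear with exactly one point of $L_{F'}$. Therefore a path of flags $F_0,\ldots,F_k$ and a point $x_0\in L_{F_0}$ determine a unique path $x_0,\ldots,x_k$ in $\Oc$ with $x_i\in L_{F_i}$ for all $i$. We call it the \emph{lift} starting at $x_0$.

\begin{lemma} \label{triangle}
Let $x$ be a point and $F$ a flag. The lifts starting at $x$ of the geodesics from $F_x$ to $F$ all end at the same point $x_F\in L_F$.
\end{lemma}
\begin{proof}
By (H2) we need only consider the case $\delta(F_x,F)=3$, where the two geodesics run around a triangle. By Lemma \ref{normal} we may assume that this is the coordinate triangle and that $x=t_{12}$. For $\{i,j,k\}=\{1,2,3\}$ we have $e_j\times e_k=e_i$, so $\beta(t_{ij},t_{ik})=\beta(t_{ji},t_{ki})=1$. Hence the two lifts are
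\[ t_{12},\ t_{13},\ t_{23},\ t_{21}\qquad\text{and}\qquad t_{12},\ t_{32},\ t_{31},\ t_{21}. \qedhere \]
\end{proof}

\begin{lemma} \label{distance}
For a point $x$, a flag $F$ and a point $y\in L_F$, we have
\[
\dist(x,y)=\begin{cases}\delta(F_x,F) & \text{if } y=x_F,\\ \delta(F_x,F)+1 & \text{otherwise.}\end{cases}
\]
In the first case, every shortest path from $x$ to $y$ is the lift of a geodesic.
\end{lemma}
\begin{proof}
Along a path from $x$ to $y$, consecutive flags are equal or adjacent. So the path has length at least $\delta(F_x,F)$, with equality exactly when it is the lift of a geodesic. By Lemma \ref{triangle}, such a path exists if and only if $y=x_F$. The other two points of $L_F$ are collinear with $x_F$.
\end{proof}

\begin{lemma} \label{classical}
Every point $x$ is classical with respect to every $Q_a$. That is, there is a point $x'\in Q_a$ such that $\dist(x,y)=\dist(x,x')+\dist(x',y)$ for all $y\in Q_a$.
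\end{lemma}
\begin{proof}
By (H1) there is a unique flag $F$ on $a$ nearest to $F_x$. Put $x'=x_F$ and $k=\delta(F_x,F)=\dist(x,x')$. For $y\in L_F$ the claim is Lemma \ref{distance}. Let $y\in L_{F'}$, where $F'$ is another flag on $a$. Appending $F'$ to a geodesic from $F_x$ to $F$ gives a geodesic of length $k+1$. So $x_{F'}$ is the unique point of $L_{F'}$ collinear with $x'$. By Lemma \ref{distance}, $\dist(x,y)=k+1$ if $y$ is collinear with $x'$. Otherwise $\dist(x,y)=k+2$ and $\dist(x',y)=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(a)$ By Corollary \ref{local}, $\Oc$ is a partial linear space of order $(2,4)$. By Lemma \ref{distance} and (H1), it is connected of diameter $4$. Let $x$ be a point and $M$ a line. Choose $Q_a\supseteq M$ and take $x'$ as in Lemma \ref{classical}. In the generalized quadrangle $Q_a$, the line $M$ has a unique point nearest to $x'$. By the lemma, this is also its unique point nearest to $x$.

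$(b)$ We show that the quads are exactly the sets $Q_a$. By Lemma \ref{classical}, a point outside $Q_a$ is collinear with at most one point of $Q_a$. As $Q_a$ has diameter $2$, it is convex, and hence a quad.

Conversely, let $Q$ be a quad and let $x,y\in Q$ be noncollinear. Then $\dist(x,y)=2$, and $x,y$ have at least two common neighbours. If $\delta(F_x,F_y)=2$, then Lemma \ref{distance} and (H2) allow only one shortest path from $x$ to $y$. So $\delta(F_x,F_y)\le1$, which means that $x,y\in Q_a$ for some $a$. By (Q), $Q=Q_a$.

The lines $L_F$ of $S$ partition $\cP$. We have $L_F\subseteq Q_a$ if and only if $a\in F$, and these five lines partition $Q_a$. So $S$ is a line spread that induces a line spread on every quad, and the bijections $F\mapsto L_F$ and $a\mapsto Q_a$ form an isomorphism from $\mathrm{H}(4,1)$ to the geometry of spread lines and quads.
\end{proof}

\noindent\textbf{Remark.} There are $1$, $8$, $32$ and $64$ flags $F$ at distance $0$, $1$, $2$ and $3$ from $F_x$. Separating $x_F$ from the other two points of $L_F$ divides $\cP$ into sets of sizes $1,2,8,16,32,64,64,128$. These are the suborbit sizes computed in \cite{BDB2}.

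\section{Determination of the automorphism group} \label{sec5}

We follow the plan of \cite[Section 5]{BDB2}, which is to embed $\mathrm{Aut}(\Oc)$ in $\mathrm{Aut}(\Delta)$ and then to exclude a homology.

\begin{lemma} \label{rigid}
An automorphism of $\Oc$ that stabilizes each of the five lines $L_F\subseteq Q_a$ fixes $Q_a$ pointwise.
\end{lemma}
\begin{proof}
By duality, assume that $a=\langle v\rangle$. A line of $Q_a$ outside $S$ has the form $\{t(v,f),t(v,g),t(v,f+g)\}$ with $f\times g=v$. Its three axes determine the pair $(f,g)$ up to a common factor $\lambda$, and the condition $f\times g=v$ forces $\lambda^2=1$, that is, $\lambda=1$. So the line is determined by the three members of $S$ that it meets. The automorphism therefore stabilizes all lines of $Q_a$, and hence fixes all its points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aut}]
Automorphisms of $\Oc$ permute the quads, and distinct quads $Q_a,Q_b$ meet if and only if $a,b$ are adjacent in $\Delta$. This gives a homomorphism $\mathrm{Aut}(\Oc)\to\mathrm{Aut}(\Delta)$. It is injective by Lemma \ref{rigid}, and it sends conjugation by $g\in G$ to $g$. By the fundamental theorem of projective geometry, $\mathrm{Aut}(\Delta)=\mathrm{P\Gamma L}_3(4)\langle\rho\rangle$, in which $G$ has index $3$. So it suffices to show that the homomorphism is not onto.

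Suppose that $\alpha\in\mathrm{Aut}(\Oc)$ induces $h=\mathrm{diag}(1,1,\omega)$, where $\omega\in\F_4\setminus\F_2$. Since $h$ fixes every flag on the line $e_3^\perp$, Lemma \ref{rigid} shows that $\alpha$ fixes $t_{13}$. Since $h$ fixes the flag of $t_{12}$, and $t_{12}$ is the only neighbour of $t_{13}$ with that flag, $\alpha$ also fixes $t_{12}$. Hence $\alpha$ fixes the third point $t(e_1,e_2+e_3)$ of the line joining them. But $h$ moves its axis $(e_2+e_3)^\perp$, a contradiction.
\end{proof}

\end{document}
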